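\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\la{\lambda}
\def\La{\Lambda}
\def\ka{\kappa}
\def\ph{\varphi}
\def\Hc{{\mathcal H}}
\def\Ht{\widetilde{\mathcal H}}
\def\Tc{{\mathcal T}}
\def\Sc{{\mathcal S}}
\def\Vc{{\mathcal V}}
\def\Oc{{\mathcal O}}
\def\Vt{\widetilde V}
\def\Kt{\widetilde K}
\def\lf{{\mathfrak l}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Difference $L$ operators and the spectrum\\ of the symplectic spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spectrum of the rational $Sp(2n)$ spin chain is the
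self-dual part of the spectrum of an alternating $GL(2n+2)$ chain
with a twist of determinant $-1$.
We deduce that, for imaginary inhomogeneities and any unitary twist,
every eigenspace of the transfer matrix is an irreducible module over
the symmetry group.
This covers the homogeneous periodic chain.
Its multiplets are in bijection with the $C_n$ difference $L$ operators
that have prescribed poles and a quasi-polynomial kernel.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines the spectrum of the $Sp(2n)$-invariant spin chain
by means of a difference operator $L(u)$ of order $2n+2$.
Background on Yangians and on fusion can be found in \cite{Mo,KRS}.

The chain was solved by the Bethe ansatz in \cite{R}.
Such a solution leaves two questions open.
One is to characterize the functions that actually occur as eigenvalues.
The other is whether the transfer matrix separates the states,
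apart from the degeneracy forced by symmetry.
Both are hardest for the homogeneous periodic chain,
where no parameter is generic.
In type $A$ they have been treated by Mukhin, Tarasov and Varchenko
\cite{MTV1,MTV2}; see also \cite{CLV,KMR}.
For periodic $so(2r)$ chains a conjectural answer is formulated in \cite{EV}.
For the Gaudin model the answer is known in all types \cite{FFR,Ry}.

Kuniba, Okado, Suzuki and Yamada \cite{KOSY} found that the fundamental
$q$-characters of type $C_n$ are the coefficients of an operator $L(u)$
that looks like one of type $A_{2n+1}$, with one variable reversed in sign.
Tsuboi \cite{Ts} developed this into a folding procedure for
functional relations.
These results concern formulas in indeterminate Baxter functions.
We show that the folding holds for the actual spectra, and use it to
answer both questions.
The results are as follows.

\vskip0.2cm
\noindent
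$\bullet$ The spectrum of the $Sp(2n)$ chain is the self-dual part of the
spectrum of a $GL(2n+2)$ chain built from the vector representation
and its dual (Theorem \ref{th:fold}).

\noindent
$\bullet$ For imaginary inhomogeneities and any unitary twist, including
the trivial one, each eigenspace is an irreducible module over the
centralizer of the twist (Theorem \ref{th:simple}).

\noindent
$\bullet$ An operator $L(u)$ with the prescribed poles comes from an
eigenvalue exactly when its normalized kernel is quasi-polynomial
(Theorem \ref{th:complete}).
It then has the Bethe ansatz form with unique polynomials $Q_1,\ldots,Q_n$
of the expected degrees (Theorem \ref{th:Q}).

\vskip0.2cm
In particular, on the periodic chain of length $\ell$, the momentum and the
first $\ell-1$ local Hamiltonians separate all multiplets
(Corollary \ref{cor:periodic}).
We know of no earlier published proof of this for $n\ge 2$.

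Several ingredients are borrowed.
Fusion relations at the inhomogeneities appear for $C_n$ in \cite{LX,Ri},
and they are used to characterize a type $A$ spectrum in \cite{MN}.
Proposition \ref{pr:free} is proved in \cite{MTV2} for twists that are
regular or scalar.
We need the intermediate twists, and adapt the argument given there.
The step specific to type $C$ is that $L(u)$ becomes skew-symmetric
after a normalization.
Together with the fusion relations, this makes its singularities apparent,
and each symplectic eigenvalue becomes a type $A$ eigenvalue.
We treat only the rational chain in the vector representation.

In Section \ref{sec:L} we define $L(u)$ and relate the fusion relations
to its kernel.
Section \ref{sec:A} describes the $A_{2n+1}$ chain.
Section \ref{sec:fold} proves completeness and the folding theorem, and
Section \ref{sec:simple} proves simplicity of the spectrum.
The $Q$ functions are constructed in Section \ref{sec:Q}.
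Appendix \ref{app:proof} proves Proposition \ref{pr:free}, and
Appendix \ref{app:basic} collects the general facts that we use.

\section{\mathversion{bold}$L(u)$ and the fusion relations}\label{sec:L}

Fix $n,\ell\ge1$ and put
\[
N=2n+2,\qquad \ka=n+1,\qquad \bar\imath=N+1-i .
\]
Let $\Vt=\C^N$, and let $V\subset\Vt$ be the coordinate subspace with index set
$J=\{1,\ldots,N\}\setminus\{n+1,n+2\}$.
Put $\theta_i=1$ for $i\le n$ and $\theta_i=-1$ for $i\ge n+3$.
On $V\otimes V$ let $P$ be the flip, let
$P'=\sum_{i,j\in J}\theta_i\theta_jE_{ij}\otimes E_{\bar\imath\bar\jmath}$, and set
\[
R(u)=1+\frac Pu-\frac{P'}{u+\ka}.
\]
One has $P'^2=2nP'$ and $PP'=P'P=-P'$.
The matrix $R(u)$ is $Sp(V)$-invariant, satisfies the Yang--Baxter equation,
and obeys
\begin{equation}\label{eq:R}
\begin{gathered}
R(u)R(-u)=1-u^{-2},\\
P'_{12}R_{32}(u)=P'_{12}R_{31}(-u-\ka),\qquad
R_{32}(u)P'_{12}=R_{31}(-u-\ka)P'_{12}.
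\end{gathered}
\end{equation}
Let $V_a\subset V^{\otimes a}$ be the space of traceless antisymmetric tensors.
Then $V_{n+1}=0$, the image of $R(-1)$ is $V_2$, and $R(1)V_2=0$.

The twist is $K=\mathrm{diag}(k_i)_{i\in J}$ with $k_{\bar\imath}=k_i^{-1}$.
We extend it to
\[
\Kt=\mathrm{diag}(k_1,\ldots,k_N),\qquad k_{n+1}=1,\quad k_{n+2}=-1 ,
\]
and call $K$ \emph{regular} if $k_1,\ldots,k_N$ are distinct.
Let $G_K$ be the centralizer of $K$ in $Sp(V)$.
The inhomogeneities are $z=(z_1,\ldots,z_\ell)$, and $\ph(u)=\prod_j(u-z_j)$.
We call $z$ \emph{non-resonant} if no $z_i-z_j$ is a nonzero integer.
The $z_j$ may coincide.
The word \emph{generic} means outside a countable union of hypersurfaces.

The space of states is $\Hc=V^{\otimes\ell}$, with sites $s_1,\ldots,s_\ell$.
For an auxiliary copy of $V$ labelled $i$, put
$\Tc_i(u)=K_iR_{is_1}(u-z_1)\cdots R_{is_\ell}(u-z_\ell)$.
By the Yang--Baxter equation, $\Tc_1(u)\Tc_2(u-1)$ preserves $V_2\otimes\Hc$.
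So we can define
\begin{equation}\label{eq:T}
T_a(u)=\tr_{V_a}\Tc_1(u)\Tc_2(u-1)\cdots\Tc_a(u-a+1),\qquad 0\le a\le n+1 ,
\end{equation}
where $T_0=1$ and $T_{n+1}=0$.
As usual, these operators commute with each other and with $G_K$.
An \emph{eigenvalue} means a joint eigenvalue, and its \emph{multiplicity}
is the dimension of the generalized eigenspace.
Set
\begin{equation}\label{eq:t}
t_a(u)=\ph(u)\,\ph(u+\ka+1-a)\,T_a(u).
\end{equation}

\begin{lemma}\label{lem:pole}
The operator $t_a(u)$ is a polynomial in $u$ and $z$.
Its degree in $u$ is at most $2\ell$, and the coefficient of $u^{2\ell}$ is
the elementary symmetric function $e_a(k_1,\ldots,k_N)$.
\end{lemma}
\begin{proof}
Let $a\le n$.
The product in (\ref{eq:T}) is $K^{\otimes a}$ times a product of shifted
one-site factors $R_{1s}(u)\cdots R_{as}(u-a+1)$.
Such a factor has at most simple poles, at $u=i-1$ and $u=i-1-\ka$.
For $i>1$ the residue at $i-1$ contains
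$R_{i-1,s}(1)P_{is}=P_{is}R_{i-1,i}(1)$.
For $i<a$ the residue at $i-1-\ka$ contains
$P'_{is}R_{i+1,s}(-\ka-1)=P'_{is}R_{i+1,i}(1)$.
In both cases $R(1)$ moves to the right and kills $V_a$.
Only the poles at $0$ and $a-1-\ka$ remain.
Finally $\tr_{V_a}K=e_a(K)-e_{a-2}(K)=e_a(\Kt)$.
\end{proof}

We extend $t_a$ to $0\le a\le N$ by
\begin{equation}\label{eq:dual}
t_{N-a}(u)=-t_a(u-\ka+a),
\end{equation}
and extend $T_a$ by (\ref{eq:t}).

\begin{proposition}[Fusion relations]\label{pr:fusion}
For $0\le a<N$,
\[
t_0(u-1)\,t_{a+1}(u)\equiv t_1(u)\,t_a(u-1)\mod\ph(u).
\]
\end{proposition}
\begin{proof}
By polynomiality we may take the inhomogeneities generic.
Let $\zeta$ be one of them, and let $s$ be its site.
Let $h$ and $h'$ be the residues of $T_1$ at $\zeta$ and $\zeta-\ka$.
We claim that
\begin{align}
\Res_{\zeta}T_{a+1}&=h\,T_a(\zeta-1) &&(0\le a\le n),\label{eq:f1}\\
\Res_{v}T_b&=T_{b-1}(v)\,h' &&(1\le b\le n,\ v=\zeta+b-1-\ka),\label{eq:f2}\\
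hh'&=\ph(\zeta-1)\ph(\zeta+1)/\ph'(\zeta)^2 .\label{eq:f3}
\end{align}
The cases $a=0$ and $b=1$ are trivial.

The two sides of (\ref{eq:f1}) are the traces of one operator, over
$V_{a+1}$ and over $V\otimes V_a$ respectively.
Its factor at $s$ begins with $P_{1s}R_{2s}(-1)=R_{12}(-1)P_{1s}$.
Hence it maps $V\otimes V_a$ into $V_{a+1}$, and the two traces agree.
The same argument gives (\ref{eq:f2}), now with
$R_{b-1,s}(1-\ka)P'_{bs}=R_{b-1,b}(-1)P'_{bs}$.

For (\ref{eq:f3}), take the coefficient of $(u-\zeta)^{-2}$ in
$\Tc_1(u)\Tc_2(u-\ka)$.
Its factor at $s$ is $-P_{1s}P'_{2s}=-P'_{12}P_{1s}$, so its trace can be
computed on the line $\mathrm{Im}\,P'_{12}$.
By (\ref{eq:R}), $\Tc_1(u)\Tc_2(u-\ka)$ acts on this line as
$\ph(u-1)\ph(u+1)/\ph(u)^2$.

Put $r=\ph'(\zeta)h/\ph(\zeta-1)$, which is invertible by (\ref{eq:f3}).
Then (\ref{eq:f1}) reads $t_{a+1}(\zeta)=r\,t_a(\zeta-1)$ for $a\le n$.
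Relations (\ref{eq:f2}) and (\ref{eq:f3}) give $t_{b-1}(v)=r\,t_b(v)$,
which by (\ref{eq:dual}) is the same identity for $a=N-b$.
The case $a=n$ gives $t_n(\zeta-1)=0$, and this is the identity for $a=n+1$.
It remains to eliminate $r$ by the case $a=0$.
\end{proof}

A \emph{self-dual tuple} is a tuple $(t_0,\ldots,t_N)$ of scalar polynomials
that satisfies (\ref{eq:dual}), has $t_0=\ph(u)\ph(u+\ka+1)$, and has the
degree bound and the top coefficients of Lemma \ref{lem:pole}.
Every eigenvalue is such a tuple.
With the shift $Dg(u)=g(u+1)D$, the associated $L$ operator is
\[
L(u)=\sum_{a=0}^N(-1)^aT_a(u)D^{-a}.
\]
Up to conventions, this is the expansion found in \cite{KOSY}.
Substituting $f(u)=p(u+\ka)/\ph(u+\ka)$ in $L(u)f=0$, we get the
\emph{Baxter equation}
\begin{equation}\label{eq:baxter}
\sum_{a=0}^N(-1)^aS_a(u)\,p(u+\ka-a)=0,
\end{equation}
where
\begin{equation}\label{eq:ST}
S_a(u)=\frac{\ph(u+\ka)}{\ph(u+\ka-a)}\,T_a(u).
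\end{equation}
In terms of $w(u)=p(u)/\bigl(\ph(u)\ph(u+1)\bigr)$ it becomes $Aw=0$, with
\begin{equation}\label{eq:A}
A=\sum_{a=0}^N(-1)^at_a(u)D^{\ka-a}=\ph(u)\,L(u)\,D^\ka\,\ph(u+1).
\end{equation}
Let $*$ be the anti-involution that fixes functions and inverts $D$.
Then (\ref{eq:dual}) says precisely that $A^*=-A$.

A \emph{quasi-polynomial basis} of (\ref{eq:baxter}) is a set of solutions
$k_i^up_i(u)$, $1\le i\le N$, with $p_i\in\C[u]$, whose Casorati determinant
\[
C(u)=\det_{1\le i,a\le N}\bigl(k_i^{-a}p_i(u+\ka-a)\bigr)
\]
is not zero.
Since $S_N(u)=-C(u+1)/C(u)$, for a self-dual tuple we must have
\begin{equation}\label{eq:cas}
C(u)=\mathrm{const}\cdot\ph(u)\prod_{j=-n}^n\ph(u+j).
\end{equation}

\begin{proposition}\label{pr:apparent}
Let $z$ be non-resonant.
The Baxter equation of a self-dual tuple has a quasi-polynomial basis if and
only if there is a polynomial $r$ such that
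\begin{equation}\label{eq:cong}
t_{a+1}(u)\equiv r(u)\,t_a(u-1)\mod\ph(u)\qquad(0\le a<N).
\end{equation}
In that case there is a polynomial $c$ such that
\begin{equation}\label{eq:prop}
k_ip_i(u)\equiv c(u)\,p_i(u-1)\mod\ph(u)\qquad(1\le i\le N).
\end{equation}
\end{proposition}
\begin{proof}
Let $\Oc\subset\C(u)$ be the local ring at a root of $\ph$, and write
$w_m=w(u+m)$.
The shifts of $Aw=0$ are the relations $\sum_mA_{jm}w_m=0$, which we call rows.
The matrix $(A_{jm})$ is skew-symmetric and vanishes for $|j-m|>\ka$.
Its extreme entry
\[
A_{j,j+\ka}=\ph(u+j)\,\ph(u+j+\ka+1)
\]
is a unit of $\Oc$ unless $j=0$ or $j=-\ka-1$, when it is $\ph$ times a unit.
At the chosen root, (\ref{eq:cong}) is equivalent to
\begin{equation}\label{eq:col}
A_{j,0}+rA_{j,-1}\in\ph\,\Oc\qquad\text{for all }j.
\end{equation}
The case $j=-\ka$ shows that $r$ and $A_{-\ka,-1}$ are then units.

Assume (\ref{eq:col}).
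We verify the hypothesis of Lemma \ref{lem:poly}.
Replace $w_{-1}$ and $w_0$ by $y=w_{-1}-rw_0$ and $y'=\ph w_0$.
By (\ref{eq:col}), all rows still have coefficients in $\Oc$.
So does the relation
\begin{equation}\label{eq:newrow}
\ph^{-1}\bigl(\text{row }0+r\cdot\text{row }(-1)\bigr).
\end{equation}
For all unknowns but $y'$, this follows from the transpose of (\ref{eq:col}).
The coefficient of $y'$ is $r(A_{0,-1}+A_{-1,0})/\ph^2$, which vanishes by
skew-symmetry.

Now solve the relations from left to right.
A row $j<-\ka-1$ expresses $w_{j+\ka}$ over $\Oc$ by earlier unknowns.
In rows $-\ka-1$ and $-\ka$, the coefficients of $(y,y')$ form modulo $\ph$ a matrix
$\left(\begin{smallmatrix}0&\text{unit}\\ \text{unit}&*\end{smallmatrix}\right)$,
so these rows express $y$ and $y'$.
Each later row expresses the next unknown, provided that we use
(\ref{eq:newrow}) in place of row $0$.
Every $p(u+m)$ is an $\Oc$-combination of our unknowns.
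It therefore lies in the $\Oc$-span of the $p(u+m')$ with $m'$ far to the left.
The reflection $m\mapsto-1-m$ preserves the setting, with $r^{-1}$ in place of $r$.
So the same holds on the right.
At points not congruent to a root modulo $\Z$, all extreme entries are units.
Thus Lemma \ref{lem:poly} gives a quasi-polynomial basis.

Conversely, take such a basis, and regard $p(u+m)$ as the vector
$(k_i^mp_i(u+m))_i$.
The vectors $w_m$ with $m\ne-1,0$ lie in $\Oc^N$, as do $\ph w_{-1}$ and $\ph w_0$.
Hence
\[
A_{j,-1}\,\ph w_{-1}+A_{j,0}\,\ph w_0\equiv0\mod\ph
\]
for all $j$.
For $j=\ka-1$ the entry $A_{j,-1}$ is a unit, so
$\ph w_{-1}\equiv r\ph w_0$ for some $r\in\Oc$.
By (\ref{eq:cas}), $C(u+\ka)$ is a unit.
Therefore some component of $\ph w_0$ is a unit, and (\ref{eq:col}) follows.
Since $r$ is then a unit, we also get (\ref{eq:prop}) at this root.
The Chinese remainder theorem combines the roots.
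\end{proof}

\begin{example}
Take $n=\ell=1$, $z=0$ and $K=1$.
Then $t_1=2(u+1)^2$ and
\[
A=u(u+3)D^2-2(u+1)^2D+2u^2D^{-1}-(u-2)(u+1)D^{-2}.
\]
The solutions $p$ are $1$, $u(u+1)$, $u^2(u+1)^2$ and $(-1)^u(2u+1)$.
\end{example}

\section{\mathversion{bold}The $A_{2n+1}$ chain}\label{sec:A}

For $b\in\C^M$, put $\beta(u)=\prod_i(u-b_i)$ and consider the chain
$\Vt^{\otimes M}$ with
\begin{gather*}
\Sc_i(u)=\Kt_i\Bigl(1+\frac{P_{is_1}}{u-b_1}\Bigr)\cdots
\Bigl(1+\frac{P_{is_M}}{u-b_M}\Bigr),\\
S_a(u)=\tr_{\La^a\Vt}\Sc_1(u)\Sc_2(u-1)\cdots\Sc_a(u-a+1)\qquad(0\le a\le N).
\end{gather*}
The $S_a(u)$ commute with each other and with the centralizer
$\lf\subset\mathfrak{gl}_N$ of $\Kt$.
Moreover $S_N=-\beta(u+1)/\beta(u)$.
To an eigenvalue we attach the equation (\ref{eq:baxter}).
Highest weights for $\lf$ and $G_K$ refer to upper triangular matrices.

Let $\mu\in\Z_{\ge0}^N$ be $\lf$-dominant, and put
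\begin{equation}\label{eq:d}
d_i=\mu_i+\#\{j>i\mid k_j=k_i\}.
\end{equation}
Let $\Omega_\mu$ be the affine space of tuples $(p_1,\ldots,p_N)$ in which
$p_i$ is monic of degree $d_i$ and has no term $u^{d_j}$ with $j>i$, $k_j=k_i$.
Its dimension is $|\mu|=\sum_i\mu_i$.
On $\Omega_\mu$ the determinant $C(u)$ has degree $|\mu|$, with a constant
leading coefficient of Vandermonde type.
By row reduction, a quasi-polynomial basis determines a unique $\mu$ and a
unique point of $\Omega_\mu$.

Let $\Vc$ be the space of polynomial functions $f:\C^M\to\Vt^{\otimes M}$ with
\begin{equation}\label{eq:V}
(1-b_i+b_{i+1})f(b)=\bigl(1+(b_i-b_{i+1})P_{s_is_{i+1}}\bigr)
f(\ldots,b_{i+1},b_i,\ldots)
\end{equation}
for all $i$.
By the Yang--Baxter equation, it is stable under the Yangian action
given by the coefficients of $\Sc(u)$ at $u=\infty$.
Let $\Vc_\mu$ be its subspace of $\lf$-highest vectors of weight $\mu$.

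\begin{proposition}\label{pr:free}
Let $|\mu|=M$.
The coordinates on $\Omega_\mu$ act on $\Vc_\mu$ by polynomials in the
coefficients of the $S_a(u)$, in such a way that the $k_i^up_i(u)$ solve
(\ref{eq:baxter}).
This makes $\Vc_\mu$ a free $\C[\Omega_\mu]$-module of rank one.
Moreover, only finitely many points of $\Omega_\mu$ have a given
Casorati determinant.
\end{proposition}

The proof is given in Appendix \ref{app:proof}.

Now take $M=N\ell$ and $z,z'\in\C^\ell$.
Let $b$ consist of $z_1,\ldots,z_\ell$ followed by the strings
$z'_j-n,\ldots,z'_j+n$.
Then $\Sc(u)$ preserves
\[
\Ht=\Vt^{\otimes\ell}\otimes(\La^{N-1}\Vt)^{\otimes\ell}.
\]
We call $\Ht$ the \emph{alternating chain}, and write $\Ht[\mu]$ for its
weight spaces.
Identify $\La^{N-1}\Vt$ with $\Vt^*\otimes\det$, and put
$P^t=\sum_{i,j}E_{ij}\otimes E_{ij}$.
Poles cancel as in Lemma \ref{lem:pole}, by means of
$P_{is}P_{js}=P_{js}P_{ij}$ and $P^t_{is}P^t_{js}=P^t_{is}P_{ij}$.
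Thus a string contributes $1+(1-P^t)/(u+n-z'_j)$ to $\Sc(u)$.
On the auxiliary space $\La^a\Vt$, the two kinds of sites contribute
\begin{equation}\label{eq:sites}
1+\frac{\sum_{i=1}^aP_{is}}{u-z_j},\qquad
\frac{u+\ka-z'_j}{u+\ka-a-z'_j}
\Bigl(1-\frac{\sum_{i=1}^aP^t_{is}}{u+\ka+1-a-z'_j}\Bigr).
\end{equation}

\begin{proposition}\label{pr:alt}
Suppose that no two of the numbers $z_i,z'_j$ differ by a nonzero integer.
Then each eigenvalue on $\Ht$ has a quasi-polynomial basis in some $\Omega_\mu$.
Its generalized eigenspace is a multiple of the irreducible $\lf$-module of
highest weight $\mu$.
If $z'=z$ is imaginary and all $|k_i|=1$, this space is irreducible.
\end{proposition}
\begin{proof}
By (\ref{eq:V}), evaluation at $b$ is a map of Yangian modules $\Vc\to\Ht$.
We claim that it is onto.
Replace $\Vt$ for a moment by $\C^{M}$, keeping the exterior degrees $1$ and $N-1$.
A tensor product of exterior powers is an irreducible Yangian module
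if any two of its strings are nested or lie in different classes modulo $\Z$;
see \cite{NT} or \cite[Section 6.5]{Mo}.
This applies to the target.
The constant totally antisymmetric tensor satisfies (\ref{eq:V}).
So the map is nonzero, and hence onto.
Restricting to weights supported on the first $N$ indices proves the claim.

The space of $\lf$-highest vectors in $\Ht[\mu]$ is thus a quotient of $\Vc_\mu$.
This proves the first two assertions.
It also shows that this space is cyclic under the $S_a(u)$.
For the last assertion it remains to see that the $S_a(u)$ are diagonalizable.

In (\ref{eq:sites}), $\sum_iP_{is}$ is Hermitian with eigenvalues among $1,-a$.
Likewise $\sum_iP^t_{is}$ is Hermitian with eigenvalues among $0,N-a+1$.
So for generic $u$ with $\mathrm{Re}\,u=(a-1)/2$, both factors are scalar
multiples of unitary operators.
The same is then true of $X=\Sc_1(u)\cdots\Sc_a(u-a+1)$ on $\La^a\Vt\otimes\Ht$.
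Let $Y$ be the analogous operator for $\La^{N-a}\Vt$ at $u-a$.
The product $XY$ acts by the scalar $S_N(u)$ on the line
$\La^N\Vt\subset\La^a\Vt\otimes\La^{N-a}\Vt$.
Hence $S_N(u)X^{-1}$ is the transpose of $Y$ in the auxiliary space.
Taking traces, we find that the adjoint of $S_a(u)$ is a multiple of $S_{N-a}(u-a)$.
So the commutative algebra generated by the $S_a(u)$ is closed under adjoints.
\end{proof}

\begin{proposition}\label{pr:converse}
Let $K$ be regular, $z$ generic and $z'=z$.
Every point of $\Omega_\mu$ satisfying (\ref{eq:cas}) and (\ref{eq:prop})
is the quasi-polynomial basis of an eigenvalue on $\Ht[\mu]$.
\end{proposition}
\begin{proof}
We let $z'$ vary.
Consider the following equations for $(p_i)\in\Omega_\mu$ and $c_1,\ldots,c_\ell$:
\begin{itemize}
\item[(i)] $k_ip_i(z'_j)=c_jp_i(z'_j-1)$ for all $i,j$;
\item[(ii)] the Euclidean quotient of $C(u)$ by
$\prod_j\prod_{m=-n}^n(u-z'_j-m)$ is proportional to $\ph$.
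\end{itemize}
There are $N\ell+\ell$ equations and as many unknowns.

Suppose that $z'=z$ is generic, or that the pair $(z,z')$ is generic.
By (i), $C$ vanishes at every $z'_j+m$ with $|m|\le n$.
So (ii) says that $C$ is proportional to $\beta$.
By Proposition \ref{pr:free}, this leaves finitely many $(p_i)$.
They determine $c_j$: otherwise all $p_i(z'_j-1)$ would vanish, and so would
$C(z'_j-\ka)$, which is false.
Thus all solutions are isolated.

Let $(z,z')$ be generic.
Then (ii) may be replaced by the equations $C(z_j)=0$, which are multilinear
in the $p_i$.
By (B2) of Appendix \ref{app:basic}, the number of solutions is at most the
coefficient of $\prod_ih_i^{\mu_i}\prod_jx_j$ in
\[
(h_1+\cdots+h_N)^\ell\prod_{i,j}(h_i+x_j).
\]
This is the coefficient of $\prod_ih_i^{\mu_i}$ in $e_1(h)^\ell e_{N-1}(h)^\ell$,
namely $\dim\Ht[\mu]$.

On the other hand, (\ref{eq:sites}) shows that at $u=z'_j-\ka$ the operator
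$S_1$ is regular and $S_a=0$ for $a\ge2$.
So the basis attached to any eigenvalue on $\Ht[\mu]$ satisfies (i) and (ii).
When the points $z_i,z'_j$ move far apart, the residues of $S_1$ tend to the
one-site operators $\Kt$ and $\tr\Kt-\Kt$.
Their joint spectrum is simple.
Hence there are $\dim\Ht[\mu]$ distinct eigenvalues for generic $(z,z')$,
and they account for all solutions.

By (B1), a solution at $z'=z$ is a limit of solutions at generic $(z,z')$.
By (B3), it belongs to an eigenvalue.
\end{proof}

\section{Completeness and folding of the spectrum}\label{sec:fold}

\begin{theorem}[Completeness]\label{th:complete}
Let $z$ be non-resonant and $K$ arbitrary.
For a self-dual tuple, the following are equivalent.
\begin{itemize}
\item[(a)] It is an eigenvalue of the $Sp(2n)$ chain.
\item[(b)] It satisfies the congruences (\ref{eq:cong}).
\item[(c)] Its Baxter equation has a quasi-polynomial basis.
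\end{itemize}
\end{theorem}
\begin{proof}
Since $t_0(u-1)$ is invertible modulo $\ph$, Proposition \ref{pr:fusion}
gives (a)$\Rightarrow$(b).
Proposition \ref{pr:apparent} gives (b)$\Leftrightarrow$(c).
We prove (b)$\Rightarrow$(a).

Take as unknowns the $2n\ell$ free coefficients of $t_1,\ldots,t_n$ and the
$\ell$ coefficients of $r$ modulo $\ph$.
The congruences for $a=n$ and $a=n+1$ together amount to $t_n(u-1)\equiv0$.
So we have $(2n+1)\ell$ equations in as many unknowns.
They have finitely many solutions, by (c), (\ref{eq:cas}) and
Proposition \ref{pr:free}.
By (B1) and (B3), it is enough to treat regular $K$ and generic $z$.

In that case the conditions $t_n(z_j-1)=0$ define an affine space of
dimension $(2n-1)\ell$.
For each $j$ there remain $2n$ equations of bidegree $(1,1)$ in $t$ and $r(z_j)$.
By (B2), the number of solutions is at most the coefficient of
$h^{(2n-1)\ell}x_1\cdots x_\ell$ in $\prod_j(h+x_j)^{2n}$, which is $(2n)^\ell$.
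When the $z_j$ move far apart, the residue of $T_1$ at $z_j$ tends to $K$
acting on the site $s_j$.
So there are $(2n)^\ell$ distinct eigenvalues for generic $z$, and they
exhaust the solutions.
\end{proof}

From now on the alternating chain is taken at $z'=z$.
We convert its eigenvalues $(S_a)$ into tuples $(T_a)$ and $(t_a)$
by (\ref{eq:ST}) and (\ref{eq:t}).
By (\ref{eq:sites}), these $t_a$ are polynomials with the degree bound and the
top coefficients of Lemma \ref{lem:pole}.
They need not satisfy (\ref{eq:dual}).
For a weight $\la=(\la_1,\ldots,\la_n)$ of $Sp(2n)$, put
\[
\tilde\la=(\ell+\la_1,\ldots,\ell+\la_n,\ \ell,\ \ell,\ \ell-\la_n,\ldots,\ell-\la_1).
\]

\begin{theorem}[Folding of the spectrum]\label{th:fold}
For all $z$ and $K$, an eigenvalue of multiplicity $m$ on the weight space
$\Hc[\la]$ is an eigenvalue of multiplicity at least $m$ on $\Ht[\tilde\la]$.
If $z$ is non-resonant, the eigenvalues on $\Hc$ are exactly the eigenvalues
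on $\Ht$ that satisfy (\ref{eq:dual}).
\end{theorem}
\begin{proof}
Let $K$ and $z$ be generic.
We have just seen that the spectrum on $\Hc$ is simple.
By Theorem \ref{th:complete} and Propositions \ref{pr:apparent} and
\ref{pr:converse}, an eigenvalue on $\Hc[\la]$ occurs on some $\Ht[\mu]$.
Comparing the coefficients of $u^{-1}$ in $T_1$ gives
\[
\sum_{i=1}^n(k_i-k_i^{-1})\la_i=\sum_{i=1}^Nk_i(\mu_i-\ell).
\]
Since $K$ is generic and $|\mu|=N\ell$, this forces $\mu=\tilde\la$.
The inequality of multiplicities extends to all $K$ and $z$ by (B3).

Conversely, let $z$ be non-resonant.
An eigenvalue on $\Ht$ that satisfies (\ref{eq:dual}) is a self-dual tuple.
It has a quasi-polynomial basis by Proposition \ref{pr:alt}.
So it occurs on $\Hc$ by Theorem \ref{th:complete}.
\end{proof}

\section{Simplicity of the spectrum}\label{sec:simple}

When $K$ is not regular, a weight can have a large multiplicity in an
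eigenspace of $\Ht$.
We therefore have to show that highest weights fold to highest weights.

On $\Ht$, let $F_{ij}$ be the action of $E_{ij}\in\mathfrak{gl}_N$ minus
$\ell\delta_{ij}$.
On $\Hc$, let $F_{ij}$ be the action of
$E_{ij}-\theta_i\theta_jE_{\bar\jmath\bar\imath}$ if $i,j\in J$, and zero otherwise.
On both spaces put
\[
\Gamma=\sum_{k_i=k_j}F_{ij}F_{ji}.
\]

\begin{lemma}\label{lem:casimir}
The operator $\Gamma$ is given on $\Hc$ and on $\Ht$ by one and the same
polynomial in the coefficients of $T_0,\ldots,T_N$ at $u=\infty$.
\end{lemma}
\begin{proof}
Put $F=\sum_{i,j}E_{ij}\otimes F_{ji}$.
We first show that in both chains
\begin{equation}\label{eq:asym}
T_a(u)=\tr_{\La^a\Vt}\Kt\exp\Bigl(\frac Fv+\frac G{v^2}\Bigr)+O(v^{-3}),
\qquad v=u-\frac{a-1}2 ,
\end{equation}
for $0\le a\le N$.
Here $G$ is an operator-valued element of $\mathfrak{gl}_N$, which depends on
the chain but not on $a$.
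Both $F$ and $G$ act on $\La^a\Vt$ as Lie algebra elements.

Since $(P-P')^2=1+2\ka P'$, we have
$\log R(u)=(P-P')/u-1/(2u^2)+O(u^{-3})$.
Hence $\Tc(u)=K\exp(F/u+G/u^2+\cdots)$, where $G+\ell/2$ is an
operator-valued element of $\mathfrak{sp}(V)$.
We extend $G+\ell/2$ to $\Vt$ by zero.
Write the product in (\ref{eq:T}) as $K^{\otimes a}\exp Y$.
Then
\[
Y=\frac1u\sum_iF_i+\frac1{u^2}\Bigl(\sum_i\bigl(G_i+(i-1)F_i\bigr)
+\frac12\sum_{i<j}[F_i,F_j]\Bigr)+O(u^{-3}),
\]
where the subscripts label the auxiliary spaces.
The operator $Y$ preserves $V_a\otimes\Hc$, on which permutations of these spaces
act by signs.
So we may average $Y$ over the permutations.
This kills the commutators and replaces $i-1$ by $(a-1)/2$.
For $Z\in U(\mathfrak{sp}(V))$ and $a\le n+1$, one has
\[
\tr_{V_a}KZ=\tr_{\La^a\Vt}\Kt Z=-\tr_{\La^{N-a}\Vt}\Kt Z .
\]
The first equality gives (\ref{eq:asym}) for $a\le n+1$.
The second gives the other cases, because (\ref{eq:dual}) implies
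\[
T_{N-a}(u)=-T_a(u-\ka+a)\bigl(1+\ell(a-\ka)u^{-2}+O(u^{-3})\bigr).
\]
For $\Ht$, the averaging argument applies directly to
$\ph(u+n)\Sc(u)/\ph(u+\ka)$, for every $a$.

Let $\Delta_m(x)$ be the sum over $a$ of $(-x)^a$ times the coefficient of
$v^{-m}$ in $T_a$.
We compute it from $\sum_a(-x)^a\tr_{\La^a}g=\det(1-xg)$.
The entries of $F$ do not commute, but symmetrizing their products in $F^2$
only changes $G$.
With $g_i=-xk_i/(1-xk_i)$, the expansion of the determinant gives
\[
\frac{\Delta_1}{\Delta_0}=\sum_ig_iF_{ii},\qquad
\Bigl(\frac{\Delta_1}{\Delta_0}\Bigr)^2-\frac{2\Delta_2}{\Delta_0}
=\sum_{i,j}g_ig_jF_{ij}F_{ji}+(\text{terms linear in the }g_i).
\]
Thus $\Gamma$ is the sum, over the distinct eigenvalues $k$ of $\Kt$, of the
coefficients of $(1-xk)^{-2}$ in the last expression.
\end{proof}

\begin{theorem}[Simplicity of the spectrum]\label{th:simple}
Let $z$ be non-resonant, and let $E\subset\Hc$ be a generalized eigenspace.
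Then $E$ is a multiple of one irreducible $G_K$-module.
If $\la$ is its highest weight, the quasi-polynomial basis lies in
$\Omega_{\tilde\la}$.
If $z$ is imaginary and all $|k_i|=1$, then $E$ is irreducible.
\end{theorem}
\begin{proof}
Let $\tilde E\subset\Ht$ be the generalized eigenspace with the same eigenvalue.
By Proposition \ref{pr:alt}, it is a multiple of an irreducible $\lf$-module,
say of highest weight $\mu$.
On it, $\Gamma$ acts by
\[
\gamma(\mu)=\sum_i(\mu_i-\ell)^2+\sum_{i<j,\ k_i=k_j}(\mu_i-\mu_j).
\]

Take a $G_K$-highest eigenvector in $E$, of weight $\la$.
We claim that $\Gamma$ acts on it by $\gamma(\tilde\la)$.
For $i,j\in J$ we have $[F_{ij},F_{ji}]=F_{ii}-F_{jj}$, except that the
right side is doubled when $j=\bar\imath$.
The exceptional pair occurs in $\Gamma$ only if $k_i=\pm1$.
In that case exactly one $m\in\{n+1,n+2\}$ has $k_m=k_i$.
The extra term $2\la_i$ equals the contribution of $(i,m)$ and $(m,\bar\imath)$
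to $\gamma(\tilde\la)$.
This proves the claim.

By Lemma \ref{lem:casimir}, $\gamma(\tilde\la)=\gamma(\mu)$.
By Theorem \ref{th:fold}, $\tilde\la$ is a weight of $\tilde E$.
Among the weights of an irreducible module, the Casimir function attains its
maximum only at the highest one.
Hence $\tilde\la=\mu$, which proves the first two assertions.
The number of irreducible summands of $E$ is
$\dim E[\la]\le\dim\tilde E[\mu]$.
Under the last hypothesis, Proposition \ref{pr:alt} gives $\dim\tilde E[\mu]=1$.
\end{proof}

Consider now the homogeneous periodic chain, $z=0$ and $K=1$.
The value of $u^\ell T_1(u)$ at $u=0$ is the translation.
Its logarithmic derivatives there are the local Hamiltonians.
For $\ell\ge2$ the first of them is
$\sum_j\bigl(P_{s_js_{j+1}}+\ka^{-1}P'_{s_js_{j+1}}\bigr)$.

\begin{corollary}\label{cor:periodic}
For the homogeneous periodic chain, each joint eigenspace of the translation
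and the first $\ell-1$ local Hamiltonians is an irreducible $Sp(2n)$-module.
The eigenspaces of highest weight $\la$ are in bijection with the self-dual
tuples whose Baxter equation has $2n+1$ polynomial solutions of degrees
\[
\ell+n,\qquad \ell+n\pm(\la_i+n+1-i)\quad(1\le i\le n),
\]
and a solution $(-1)^up(u)$ with $\deg p=\ell$.
\end{corollary}
\begin{proof}
The operators in the statement determine $t_1$ modulo $\ph=u^\ell$.
Hence they determine $r$, which is invertible modulo $\ph$.
Given $r$ and $t_{b-1}$, the congruences (\ref{eq:cong}) for $a=b-1$ and $a=N-b$
determine $t_b$ modulo $\ph(u)\ph(u+\ka+1-b)$.
As the top coefficient of $t_b$ is known, the whole eigenvalue is determined.
Now apply Theorems \ref{th:complete} and \ref{th:simple}, with the degrees
(\ref{eq:d}).
\end{proof}

\section{\mathversion{bold}Baxter $Q$ functions}\label{sec:Q}

Finally we show that the factorized form of $L(u)$ in \cite{KOSY} holds for
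every eigenvalue, with polynomial $Q$ functions.
For a formal twist, a result of this kind is known for all untwisted quantum
affine algebras \cite{FH}.
Here the twist is an arbitrary numerical one.

Given monic polynomials $Q_1,\ldots,Q_n$, put $q_0=1$ and
\begin{equation}\label{eq:q}
\begin{gathered}
q_a=Q_a\quad(1\le a<n),\qquad q_n(u)=Q_n(u)Q_n(u-1),\qquad q_{n+1}=Q_n^2,\\
q_{N-a}(u)=q_a(u+\ka-a)\quad(0\le a\le n).
\end{gathered}
\end{equation}
Put also
\begin{equation}\label{eq:x}
x_i(u)=k_i\,\alpha_i(u)\,\frac{q_{i-1}(u+1)\,q_i(u-1)}{q_{i-1}(u)\,q_i(u)},
\end{equation}
where $\alpha_1=\ph(u+1)/\ph(u)$, $\alpha_N=\ph(u+n)/\ph(u+\ka)$, and
$\alpha_i=1$ otherwise.

\begin{theorem}[Bethe ansatz form]\label{th:Q}
Let $z$ be non-resonant, and take an eigenvalue with highest weight $\la$.
There are unique monic polynomials $Q_1,\ldots,Q_n$ such that
$\deg q_a=\ell-\la_1-\cdots-\la_a$ for $1\le a\le n$, and
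\begin{equation}\label{eq:fact}
L(u)=(1-x_1(u)D^{-1})\cdots(1-x_N(u)D^{-1}).
\end{equation}
In particular $x_{n+1}=-x_{n+2}$ and $T_1=\sum_{i\in J}x_i$.
\end{theorem}
\begin{proof}
Take the basis $(p_i)\in\Omega_{\tilde\la}$.
Let $U$ be a space spanned by $a$ independent solutions of the form $k^up(u)$.
By (\ref{eq:prop}), their Casorati determinant at $u,\ldots,u+a-1$ equals, up to
a constant and an exponential,
\[
q[U](u)\prod_{j=1}^{a-1}\ph(u+j),
\]
where $q[U]$ is a monic polynomial.
Among the spaces $U$ with given exponents $k$, the degree of $q[U]$ is minimal
for exactly one, namely the span of the solutions of lowest degrees.

Let $U_i$ be the span of the $k_j^up_j$ with $j>i$.
Define $q_i(u)=q[U_i](u+i-\ka)$ for $0<i<N$, and $q_0=q_N=1$.
Then $\deg q_i=\ell-\sum_{j\le i}(\tilde\la_j-\ell)$ for $0<i<N$.
Let $W_a(u)$ be the Casorati determinant, at $u,\ldots,u-a+1$, of the
functions $f$ that correspond to $U_{N-a}$.
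Up to a constant and an exponential, it is
$q_{N-a}(u+1)/\ph(u+\ka+1-a)$ for $0<a<N$, and $\ph(u+1)/\ph(u-n)$ for $a=N$.
The factorization of $L(u)$ along this flag has
\[
x_{N+1-a}(u)=\frac{W_a(u)\,W_{a-1}(u-2)}{W_a(u-1)\,W_{a-1}(u-1)},\qquad W_0=1 .
\]
This is (\ref{eq:fact}), with $x_i$ given by (\ref{eq:x}).

We use the following observation.
A first order factor kills at most one line of functions of the form
$k^u\times$(rational function), and its limit at infinity determines $k$.
So in a factorization of our operator, the right factor of order $a$ kills an
$a$-dimensional space of solutions with the corresponding exponents.
Together with the minimality of the degrees, this proves uniqueness.

It remains to prove (\ref{eq:q}).
Since $A^*=-A$, the operator $L(u)^*=(1-Dx_N)\cdots(1-Dx_1)$ kills
$p(u)/\ph(u+1)$ for every solution $p$.
Its right factor of order $a\le n+1$ thus singles out a space $U'_a$ with exponents
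$k_1^{-1},\ldots,k_a^{-1}$.
The top coefficient of this factor is, up to sign,
\[
x_a(u+1)\cdots x_1(u+a)=k_1\cdots k_a\,
\frac{\ph(u+a+1)\,q_a(u)}{\ph(u+a)\,q_a(u+1)}.
\]
It follows that $q[U'_a]=q_a$.
For $a\le n$, minimality of the degree gives $U'_a=U_{N-a}$.
This is the last relation in (\ref{eq:q}).
Likewise $U'_{n+1}=U_{n+2}+\C p_{n+1}$.

The spaces $U_{n+1}$ and $U'_{n+1}$ lie between $U_{n+2}$ and $U_n$.
They have the same polynomial $q_{n+1}$, while their exponentials differ by $(-1)^u$.
The Desnanot--Jacobi identity for these four spaces therefore reads
\[
q_n(u+1)^2=q_{n+1}(u)\,q_{n+1}(u+1).
\]
So the parity of the order of vanishing of $q_{n+1}$ is constant on each
class modulo $\Z$.
It must then be even.
Thus $q_{n+1}=Q_n^2$ for a monic polynomial $Q_n$, and $q_n(u)=Q_n(u)Q_n(u-1)$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{pr:free}}\label{app:proof}

We follow the comparison of Hilbert series in \cite{MTV2}, with
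Lemma \ref{lem:poly} in place of the Bethe ansatz.
Let $W_\mu\subset\Vt^{\otimes M}$ be the space of $\lf$-highest vectors of
weight $\mu$.
For an eigenvalue $k$ of $\Kt$, let $\mu^{(k)}$ be the partition formed by
the $\mu_i$ with $k_i=k$.

\begin{lemma}\label{lem:genb}
For generic $b$, every eigenvalue on $\Vt^{\otimes M}$ has a
quasi-polynomial basis.
\end{lemma}
\begin{proof}
The functions $\sigma_a=\beta S_a$ are polynomials, with $\sigma_0=\beta(u)$ and
$\sigma_N=-\beta(u+1)$.
The proof of (\ref{eq:f1}) gives $\sigma_{a+1}(b_i)=r\sigma_a(b_i-1)$ for $0\le a<N$.
Here $r\ne0$, because $\sigma_N(b_i)\ne0$.
Work in the local ring at $b_i$, with the rows
$\sum_a(-1)^a\sigma_a(u+j)y_{j-a}=0$.
Their extreme coefficients are units, except for that of $y_0$ in row $0$ and
that of $y_{-N-1}$ in row $-1$.
The relation $(\text{row }0+r\cdot\text{row }(-1))/(u-b_i)$ has regular
coefficients, and those of $y_0$ and $y_{-N-1}$ are units.
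So the recursion can be solved over the local ring in both directions, and
Lemma \ref{lem:poly} applies.
\end{proof}

\begin{lemma}\label{lem:ind}
Let $k$ be an eigenvalue of $\Kt$ of multiplicity $m$.
On $W_\mu$ we have
\[
\sum_a(-1)^aS_a(u)D^{\ka-a}\,(k^uu^d)=k^u\sum_{s\ge0}c_s(d)\,u^{d-m-s},
\]
where the operator $c_s(d)$ is a polynomial in $b$ of degree at most $s$.
Moreover $c_0(d)$ is a nonzero constant times $\prod_{k_i=k}(d-d_i)$.
\end{lemma}
\begin{proof}
Put $X=1-\Sc(u)D^{-1}$.
The product $X_1\cdots X_N$ preserves the line $\La^N\Vt$.
Computing its action there in two ways gives the standard formula
\[
\sum_a(-1)^aS_a(u)D^{-a}=\sum_\pi\mathrm{sgn}(\pi)\,X_{1\pi(1)}\cdots X_{N\pi(N)}.
\]
Give $u$ and the $b_i$ degree one, and act on $k^u$ times a series in $u^{-1}$.
The off-diagonal entries of $X$ lower the degree by at least one.
So do the $X_{ii}$ with $k_i=k$.
The other diagonal entries have leading term $1-k_i/k\neq0$.
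This gives the form of the expansion.

Only permutations of the indices with $k_i=k$ contribute to $c_0$.
The coefficient of $u^{-1}$ in $\Sc_{ij}(u)$ is $k_i$ times the action of $E_{ji}$.
If $i$ is the largest index moved by $\pi$, then $E_{\pi(i)i}$ kills $W_\mu$.
So only $\pi=1$ contributes.
In that term, row $i$ yields the factor $d-\#\{j>i\mid k_j=k\}-\mu_i=d-d_i$.
\end{proof}

Write $p_i=\sum_ex_{ie}u^e$ on $\Omega_\mu$, and give $x_{ie}$ the degree $d_i-e$.
For a free coordinate $x_{ie}$ we have $c_0(e)\neq0$, with $k=k_i$.
So the equations
\begin{equation}\label{eq:rec}
c_0(e)x_{ie}+\sum_{e'>e}c_{e'-e}(e')x_{ie'}=0
\end{equation}
define commuting operators $\hat x_{ie}(b)$ on $W_\mu$.
They are polynomials in the coefficients of the $S_a$, and have degree
at most $d_i-e$ in $b$.
Thus $\Vc_\mu$ becomes a filtered $\C[\Omega_\mu]$-module.

Let $b$ be generic.
By the two lemmas, each eigenvalue on $W_\mu$ has its basis in $\Omega_\mu$.
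By (\ref{eq:rec}), the coordinates of this basis are the eigenvalues of the
$\hat x_{ie}(b)$.
Its Casorati determinant is proportional to $\beta$.
Since $\dim\Omega_\mu=M$, the zero set of a nonzero $g\in\C[\Omega_\mu]$
contains no point with a generic Casorati determinant.
Hence $g(\hat x(b))$ is invertible for generic $b$, and $\Vc_\mu$ is torsion free.

Next we count dimensions.
The space $\Vc$ consists of the invariants of the operators
\[
f\longmapsto-P_{s_is_{i+1}}f^{(i)}+\frac{f-f^{(i)}}{b_i-b_{i+1}},
\]
where $f^{(i)}$ is $f$ with $b_i$ and $b_{i+1}$ exchanged.
These define an action of the symmetric group; it is the action of
\cite[Section 2]{MTV2} with $P$ replaced by $-P$.
By averaging, the associated graded space of $\Vc_\mu$ is the space of
antisymmetric elements of $W_\mu\otimes\C[b]$.
By Schur--Weyl duality, $W_\mu$ is induced from the product of the Specht
modules of shapes $\mu^{(k)}$.
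The hook formula for the multiplicity of a Specht module in a polynomial ring
now gives the Hilbert series
\[
\tau^{\delta}\prod_k\prod_h(1-\tau^h)^{-1}.
\]
Here $\delta$ is an integer, and $h$ runs over the hook lengths of $\mu^{(k)}$.
These hook lengths are exactly the degrees $d_i-e$ of the free coordinates.
Take a nonzero $f_0\in\Vc_\mu$ of degree $\delta$.
The map $g\mapsto gf_0$ is injective, and it maps filtered pieces to filtered
pieces of the same dimension.
So $\Vc_\mu$ is free of rank one.

Any operator commuting with the $\hat x_{ie}$ is therefore an element of
$\C[\Omega_\mu]$.
Substitute $k_i^up_i$ into (\ref{eq:baxter}).
The coefficients of the result are nilpotent for generic $b$, so they vanish.
From $S_N=-\beta(u+1)/\beta(u)$ we then see that $C(u)$ acts as a constant
times $\beta(u)$.
Since $\Vc_\mu$ is finitely generated over the symmetric polynomials in $b$,
the ring $\C[\Omega_\mu]$ is finite over the coefficients of $C(u)$.
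This proves the last assertion. \qed

\section{Basic lemmas}\label{app:basic}

We use three standard facts.
For the second, see \cite{Fu}.
\begin{itemize}
\item[(B1)] Consider $m$ polynomial equations in $m$ complex unknowns, depending
continuously on parameters.
Any neighborhood of an isolated solution contains a solution for all
sufficiently close values of the parameters.
\item[(B2)] Divide the unknowns into groups of sizes $m_1,\ldots,m_r$, and let the
$j$th equation have degree at most $d_{ji}$ in the $i$th group.
The number of isolated solutions is at most the coefficient of
$\prod_ih_i^{m_i}$ in $\prod_j\bigl(\sum_id_{ji}h_i\bigr)$.
\item[(B3)] The joint spectrum of commuting matrices, counted with
multiplicities, depends continuously on the matrices.
\end{itemize}

Consider an equation $\sum_{a=0}^Nc_a(u)y(u-a)=0$.
Assume that the $c_a$ are rational and finite at infinity, with
$\sum_ac_a(\infty)x^a=\prod_i(1-k_ix)$.
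Let $\mathcal M$ be the $N$-dimensional $\C(u)$-space with generators $y_j$,
$j\in\Z$, and relations $\sum_ac_a(u+j)y_{j-a}=0$.

\begin{lemma}\label{lem:poly}
Suppose that, over the local ring at any point of $\C$ and for any $j_0$,
each $y_j$ lies in the span of $\{y_m\}_{m\le j_0}$ and in the span of
$\{y_m\}_{m\ge j_0}$.
Then the equation has solutions $k_i^up_i(u)$, $1\le i\le N$, with
$p_i\in\C[u]$ and nonzero Casorati determinant.
\end{lemma}
\begin{proof}
Let $M$ be the $\C[u]$-span of all the $y_j$.
At a given point, call a relation regular if its coefficients are finite
and the two extreme ones are nonzero.
The other relations occupy an interval of $j$ whose length is bounded
independently of the point.
So there is a $j_1$, independent of the point, such that some $N$ consecutive
$y_j$ with $|j|\le j_1$ are joined to $j=+\infty$ or to $j=-\infty$ by regular
relations.
By hypothesis they span $M$ locally.
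Hence $M$ is finitely generated.

Let $D$ act by $D(g(u)y_j)=g(u+1)y_{j+1}$.
The span $\La$ of $y_1,\ldots,y_N$ over the local ring at infinity is stable
under $D^{\pm1}$.
So $M$ is the union of the finite dimensional $D$-stable spaces $M\cap u^d\La$.
It is therefore the sum of the generalized eigenspaces $M_k$ of $D$.
Since $[D,u]=D$, each $M_k$ is a $\C[u]$-submodule.
On $M_k$, the operator $\partial=\log(D/k)$ is locally nilpotent and
$[\partial,u]=1$.
Hence $M_k=\C[u]\otimes\ker\partial$.

For large $d$, the quotient of $M\cap u^d\La$ by $M\cap u^{d-1}\La$ is
isomorphic to $\La/u^{-1}\La$, on which $D$ has the eigenvalues $k_i$.
So the rank of $M_k$ is the multiplicity of $k$ among the $k_i$.
Thus $M$ has a basis $f_i$ with $Df_i=k_if_i$.
Write $y_0=\sum_ip_i(u)f_i$.
Then $y_j=\sum_ik_i^jp_i(u+j)f_i$, so the $k_i^up_i(u)$ are solutions.
Their Casorati determinant is nonzero, because $N$ consecutive $y_j$ form a
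basis of $\mathcal M$.
\end{proof}

\begin{thebibliography}{MTV2}

\bibitem[CLV]{CLV} D. Chernyak, S. Leurent and D. Volin,
\textit{Completeness of Wronskian Bethe equations for rational
$\mathfrak{gl}_{m|n}$ spin chains}, arXiv:2004.02865.

\bibitem[EV]{EV} S. Ekhammar and D. Volin,
\textit{Bethe algebra using pure spinors}, arXiv:2104.04539.

\bibitem[FFR]{FFR} B. Feigin, E. Frenkel and L. Rybnikov,
\textit{Opers with irregular singularity and spectra of the shift of argument
subalgebra}, Duke Math. J. {\bf 155} (2010) 337--363.

\bibitem[FH]{FH} E. Frenkel and D. Hernandez,
\textit{Baxter's relations and spectra of quantum integrable models},
Duke Math. J. {\bf 164} (2015) 2407--2460.

\bibitem[Fu]{Fu} W. Fulton,
\textit{Intersection theory}, 2nd ed., Springer, Berlin (1998).

\bibitem[KMR]{KMR} V. Krylov, I. Mashanova-Golikova and L. Rybnikov,
\textit{Bethe subalgebras in Yangians and Kirillov--Reshetikhin crystals},
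arXiv:2212.11995.

\bibitem[KRS]{KRS} P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin,
\textit{Yang--Baxter equation and representation theory I},
Lett. Math. Phys. {\bf 5} (1981) 393--403.

\bibitem[KOSY]{KOSY} A. Kuniba, M. Okado, J. Suzuki and Y. Yamada,
\textit{Difference $L$ operators related to $q$-characters},
J. Phys. A {\bf 35} (2002) 1415--1435.

\bibitem[LX]{LX} G.-L. Li, P. Xue, P. Sun, H. Yang, X. Xu, J. Cao, T. Yang and
W.-L. Yang,
\textit{Exact solutions of the $C_n$ quantum spin chain}, arXiv:2011.02746.

\bibitem[MN]{MN} J. M. Maillet and G. Niccoli,
\textit{Complete spectrum of quantum integrable lattice models associated to
$Y(gl(n))$ by separation of variables}, SciPost Phys. {\bf 6} (2019) 071.

\bibitem[Mo]{Mo} A. Molev,
\textit{Yangians and classical Lie algebras},
Amer. Math. Soc., Providence (2007).

\bibitem[MTV1]{MTV1} E. Mukhin, V. Tarasov and A. Varchenko,
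\textit{Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum},
Comm. Math. Phys. {\bf 288} (2009) 1--42.

\bibitem[MTV2]{MTV2} E. Mukhin, V. Tarasov and A. Varchenko,
\textit{Spaces of quasi-exponentials and representations of the Yangian
$Y(\mathfrak{gl}_N)$}, arXiv:1303.1578.

\bibitem[NT]{NT} M. Nazarov and V. Tarasov,
\textit{On irreducibility of tensor products of Yangian modules},
Int. Math. Res. Not. (1998) 125--150.

\bibitem[R]{R} N. Yu. Reshetikhin,
\textit{Integrable models of quantum one-dimensional magnets with $O(n)$ and
$Sp(2k)$ symmetry}, Theor. Math. Phys. {\bf 63} (1985) 555--569.

\bibitem[Ri]{Ri} G. A. P. Ribeiro,
\textit{On the partition function of the $Sp(2n)$ integrable vertex model},
arXiv:2211.06487.

\bibitem[Ry]{Ry} L. Rybnikov,
\textit{A proof of the Gaudin Bethe ansatz conjecture},
Int. Math. Res. Not. (2020) 8766--8785.

\bibitem[Ts]{Ts} Z. Tsuboi,
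\textit{Folding QQ-relations and transfer matrix eigenvalues: towards a unified
approach to Bethe ansatz for super spin chains},
Nucl. Phys. B {\bf 1005} (2024) 116607.

\end{thebibliography}
\end{document}
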